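\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial^2_{xx}}
\newcommand{\vg}{{\rm v}_{\bar\gamma}}
\newcommand{\vl}{\underline{\rm v}}
\newcommand{\vu}{\overline{\rm v}}

\begin{document}

\title{A short proof of the pricing equation for covered options under linear market impact and gamma constraint}
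\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchard, Loeper and Zou characterized the super-hedging price of a covered option, under linear price impact and a gamma constraint, as the unique viscosity solution of a fully non-linear equation. We give a short proof. The supersolution property follows from a change of measure that pulls the price towards a Brownian motion with prescribed volatility. Everything else follows from the fact that supersolutions can be mollified without perturbing the equation. The proof also shows that bounded measurable controls and regular feedback controls give the same price.
\end{abstract}

\section*{Introduction}

In the model of \cite{BLZ16,Loeper}, the trades of a hedger move the stock price in proportion to their size. An option is \emph{covered} when its premium and its payoff may be paid partly in shares, so that the hedge need not be bought at the start or sold at the end. Bouchard, Loeper and Zou \cite{BLZ} identified the equation satisfied by the super-hedging price of such an option when the gamma of the hedge is bounded from above.

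Their proof has three parts. The lower bound uses a weak formulation, compactness of the laws of the controls, and the small time behavior of double stochastic integrals from \cite{CST}. The upper bound solves a family of equations with shaken coefficients and modified payoffs, and smooths the solutions with a kernel of variable width. A comparison principle, proved by doubling the variables, joins the two bounds. The later paper \cite{BLSZ} treats more general impact rules. It keeps the argument for the lower bound, and obtains the upper bound from a priori estimates for classical solutions.

The proof below needs none of these tools. For the lower bound, we fix a strategy and a number $s\ge0$, and choose an equivalent measure under which the price reverts quickly to a Brownian motion with volatility $s$. It\^o's formula and the completion of a square bound the initial wealth from below, and the bound does not depend on the strategy (Proposition \ref{prop:key}). Hence no optimal control has to be found, and the controls need no regularity. For the upper bound, we write the operator as a minimum of affine operators in which the derivatives have constant coefficients. Every supersolution can then be mollified directly (Proposition \ref{prop:smooth}). The resulting functions yield hedging strategies. They are also test functions for subsolutions, which gives uniqueness at once.

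One point of the statement in \cite{BLZ} has to be amended, whatever the proof. Its definition of controls contains a modulus of continuity which, taken literally, makes the theorem false. We prove the theorem for every class of controls between the regular feedback ones and the bounded measurable ones, and so for the class of \cite{BLZ} with this modulus corrected or removed; see Remark \ref{rem:class}. No assumption is added on the coefficients or on the payoff.

Several ideas are borrowed. Girsanov's theorem has long been used to bring a price close to a prescribed martingale in markets with frictions. Dolinsky and Neufeld \cite{DN} use a construction of this kind and trace it to Kusuoka; see also Bank and Dolinsky \cite{BD} for transient impact. The Bellman form of the operator and the associated dual control problem are found in \cite{Loeper,BLSZ,BT}. Proposition \ref{prop:key} is a constant volatility case of the dual bound. It is derived here from the super-hedging inequality, whereas \cite{BLSZ} deduces duality from the equation; see the discussion in the introduction of \cite{BT}. Inf-convolution followed by mollification comes from \cite{Jensen,Ishii}, and its combination with verification from \cite{BN,BLZ}, after \cite{Krylov}. Value functions were described as envelopes of smooth sub- or supersolutions in \cite{FV}. Our last step is the local perturbation argument of Perron's method \cite[Section 4]{CIL}.

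\bigskip
\noindent{\bf General notations.} We work on the Wiener space $(\Omega,\P)$, with coordinate process $W$ and augmented filtration $(\Fc_t)_{t\ge0}$. Relations between random variables hold almost surely. Functions in $C^k_b$ are bounded, as are their derivatives up to order $k$. The constant $C$ may change from line to line.

\section{The market and the super-hedging problem}

We recall the setting of \cite{BLZ} and state the theorem.

\subsection{Trading dynamics and gamma constraint}

The impact function $f$ belongs to $C^2_b$, the coefficients $\mu,\sigma$ are bounded and Lipschitz, and $\inf f>0$, $\inf\sigma>0$. The gamma bound $\bar\gamma$ is continuous, and
\[
\iota\le\bar\gamma\le 1/f-\iota\quad\mbox{for some }\iota\in(0,1].
\]
The payoff $g$ is lower-semicontinuous, bounded from below, and has linear growth.

A control on $[t,T]$ is a bounded progressively measurable pair $(a,b)$. The price $X$, the number of shares $Y$ and the wealth $V$ start from $(x,y,v)$ at time $t$ and follow
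\begin{equation}\label{eq:dyn}
dX=\Sigma\,dW+\nu\,dr,\qquad dY=a\,dW+b\,dr,\qquad dV=Y\,dX+\tfrac12a^2f\,dr,
\end{equation}
where $\Sigma:=\sigma+af$ and $\nu:=\mu+bf+a\sigma f'$. In such formulas, functions of the price are evaluated at $X$. The gamma of the strategy is $\gamma:=a/\Sigma$, with $\gamma=-\infty$ if $\Sigma=0$. The control is \emph{admissible} if, for some $k\ge0$,
\begin{equation}\label{eq:constraint}
-k\le\gamma\le\bar\gamma(X)\qquad dr\times d\P\mbox{-a.e.}
\end{equation}
In this case $1-f\gamma\ge\iota\inf f$, and $\Sigma=\sigma/(1-f\gamma)$ is bounded away from $0$ and is at most $\bar s:=\sup\sigma/(\iota\inf f)$. Moreover,
\begin{equation}\label{eq:m}
dY=\gamma\,dX+m\,dr,\quad\mbox{where } m:=(1-f\gamma)b-\gamma(\mu+a\sigma f')\mbox{ is bounded.}
\end{equation}
An admissible control is \emph{regular} if $a_r=\tilde a(r,X_r)$ and $b_r=\tilde b(r,X_r,Y_r)$, with $\tilde a\in C^\infty_b$ and $\tilde b$ bounded and Lipschitz.

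Fix any class of admissible controls that contains the regular ones. For $t<T$, the super-hedging price is
\[
\vg(t,x):=\inf\{v:\ V_T\ge g(X_T)\mbox{ for some $y\in\R$ and some control in the class}\}.
\]
We write $\vl$ for this price when all admissible controls are allowed, and $\vu$ when only the regular ones are. Thus $\vl\le\vg\le\vu$.

\begin{remark}[The controls of \cite{BLZ}]\label{rem:class}
In \cite{BLZ}, one asks in addition that $da=\beta\,dr+\alpha\,dW$, that $\zeta:=(a,b,\alpha,\beta)$ be bounded and continuous, and that the conditional expectation of the future modulus of continuity of $\zeta$ at scale $\delta$ be at most $k\delta$. This forces $\alpha=0$, which rules out the strategies used in the verification argument of \cite{BLZ}. The Appendix shows that the theorem then fails, so we regard the exponent of $\delta$ as a slip.

Replace $k\delta$ by $k\delta^\eta$, for any $\eta\in(0,1/2)$, or drop this condition. The resulting class of controls on $[t,T]$ contains the regular ones. Indeed, for a regular control, $\zeta_r$ is a bounded Lipschitz function of $(r,X_r,Y_r)$ by It\^o's formula. As $(X,Y)$ has bounded coefficients, Kolmogorov's criterion gives the required modulus.
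\end{remark}

\subsection{Pricing equation and main result}

Set
\begin{gather*}
G(x,s):=\frac{(s-\sigma(x))^2}{2f(x)},\qquad H(x,M):=\max_{0\le s\le\bar s}\Big\{\tfrac12s^2M-G(x,s)\Big\},\\
F(x,q,M):=\min\{-q-H(x,M),\ \bar\gamma(x)-M\},\qquad F[\vp]:=F(\cdot,\dt\vp,\dxx\vp).
\end{gather*}
For $M\le\bar\gamma(x)$ the maximum is attained at $s=\sigma(x)/(1-f(x)M)$, so that
\begin{equation}\label{eq:H}
H(x,M)=\frac{\sigma^2(x)M}{2(1-f(x)M)}\quad\mbox{if }M\le\bar\gamma(x).
\end{equation}
The operator of \cite{BLZ} is defined with the right-hand side of \eqref{eq:H} in place of $H$. The two operators agree for $M\le\bar\gamma(x)$ and are both negative otherwise, so they have the same viscosity sub- and supersolutions.

The face-lift $\hat g$ is the smallest viscosity supersolution of $\bar\gamma-\dxx\vp\ge0$ lying above $g$. Equivalently, $\hat g-\bar\Gamma$ is the concave envelope of $g-\bar\Gamma$, where $\bar\Gamma''=\bar\gamma$. The pricing equation is
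\begin{equation}\label{eq:pde}
F[\vp]\1_{[0,T)}+(\vp-\hat g)\1_{\{T\}}=0\quad\mbox{on }[0,T]\times\R.
\end{equation}
By a \emph{supersolution} of \eqref{eq:pde} we mean a lower-semicontinuous function $w$ with linear growth such that $w(T,\cdot)\ge\hat g$, and $F[\vp]\ge0$ at every local minimum point of $w-\vp$ in $[0,T)\times\R$, for all smooth $\vp$. Subsolutions are defined symmetrically.

\begin{theorem}[Bouchard, Loeper and Zou]\label{thm:main}
The function $\vg$ extends to a continuous function with linear growth on $[0,T]\times\R$, and this extension is the only viscosity solution of \eqref{eq:pde} with linear growth. In particular, $\vl=\vg=\vu$.
\end{theorem}

The uniform continuity of $\hat g$, assumed in \cite{BLZ}, will not be needed.

\begin{remark}\label{rem:F}
The function $F$ is continuous, concave in $(q,M)\in\R^2$, and non-increasing in $M$. Its continuity in $x$ is uniform in $(q,M)$:
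\[
|F(x,q,M)-F(x',q,M)|\le C|x-x'|+|\bar\gamma(x)-\bar\gamma(x')|.
\]
This is why the coefficients do not have to be shaken. Note also that $H$ is non-decreasing and Lipschitz in $M$, uniformly in $x$.
\end{remark}

\section{Proof of the viscosity characterization}

We show that the price is the smallest supersolution, in three steps.
\begin{enumerate}
\item Every supersolution lies above the infimum of a class $\Sc$ of smooth strict supersolutions. Each element of $\Sc$ lies above $\vu$ and above all subsolutions (Section \ref{sec:smooth}).
\item The lower-semicontinuous envelope of $\vl$ is a supersolution (Section \ref{sec:super}).
\item The prices therefore coincide and are continuous. The subsolution property follows from minimality (Section \ref{sec:end}).
\end{enumerate}

\subsection{Smooth supersolutions}\label{sec:smooth}

We begin with explicit barriers. Let $A:=\sup_xH(x,\bar\gamma(x))$ and $h(x):=N\sqrt{N^4+x^2}$. All derivatives of $h$ are bounded, $h''$ is integrable, and $0<h''\le1/N$. Fix $N$ so large that
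\[
h\ge g+2,\qquad h(x)\ge A+1+|x|,\qquad (1+T)h''\le\iota/4 .
\]
Then $g\le\hat g\le h-2$. Thus $\hat g$ has linear growth, and it is continuous because $\hat g-\bar\Gamma$ is concave. For $0<\kappa\le\iota/8$, set
\[
\bar w(t,x):=\hat g(x)+A(T-t),\qquad p_\kappa(t,x):=\kappa x^2+(1+T-t)h(x).
\]
By the definitions of $\hat g$ and $A$, $\bar w$ is a viscosity supersolution of $F=0$ on $[0,\infty)\times\R$. On $[0,T]\times\R$,
\begin{equation}\label{eq:p}
\dxx p_\kappa\le\iota/2,\quad -\dt p_\kappa\ge A+1+|x|,\quad F[p_\kappa]\ge\iota/2,\quad p_\kappa(T,x)\ge\hat g(x)+2+\kappa x^2.
\end{equation}
Let $\Sc$ be the set of $\phi\in C^\infty([0,T]\times\R)$ that satisfy $F[\phi]>0$ and $\phi(T,\cdot)>\hat g$, and that equal some $p_\kappa$ outside a compact set.

\subsubsection{Regularization}

\begin{proposition}\label{prop:smooth}
Every supersolution $w$ of \eqref{eq:pde} satisfies $w\ge\inf_{\phi\in\Sc}\phi$.
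\end{proposition}

\begin{proof}
Fix $z_0=(t_0,x_0)\in[0,T]\times\R$ and $\eps\in(0,1)$, and set $\delta:=\eps\iota/4$.

\noindent{\bf a.} We first extend $w$ beyond $T$. Let $w_1:=\min\{w+\eps,\bar w\}$ for $t\le T$, and $w_1:=\bar w$ for $t>T$. As $w$ is lower-semicontinuous and $w(T,\cdot)\ge\hat g$, we have $w_1=\bar w$ near $\{T\}\times\R$. Hence $w_1$ is a viscosity supersolution of $F=0$ on $[0,\infty)\times\R$. Choose $C_1$ such that $|w_1|\le C_1(1+|x|)$ for $t\le T+1$.

\noindent{\bf b.} We claim that, for each $R>0$, there is a smooth $\phi_1$ on $D:=[0,T]\times[-R,R]$ with
\begin{equation}\label{eq:phi1}
F[\phi_1]\ge-\delta,\qquad \phi_1(T,\cdot)\ge\hat g-\delta,\qquad -C_1(2+R)\le\phi_1\le w_1+\delta .
\end{equation}
On $K:=[0,T+1]\times[-R-1,R+1]$, set
\[
w^n(z):=\min_{z'\in K}\{w_1(z')+n|z-z'|^2\}.
\]
These functions are semiconcave, are at least $-C_1(2+R)$, and increase to $w_1$. By Dini's theorem, $w^n(T,\cdot)\ge\hat g-\delta/2$ for large $n$. A minimizer $z'$ satisfies $n|z-z'|^2\le2\sup_K|w_1|$. If $\vp$ touches $w^n$ from below at $z$, then $\vp(\cdot+z-z')$ touches $w_1$ from below at $z'$. By Remark \ref{rem:F}, we can therefore fix $n$ so large that also $F[w^n]\ge-\delta/2$ in the viscosity sense on $O:=(0,T+\frac12)\times(-R-\frac12,R+\frac12)$.

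A semiconcave function has a second order expansion almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian, which is locally integrable, and a non-positive measure (Alexandrov's theorem, \cite[Sections 6.3--6.4]{EG}). In particular, $F[w^n]\ge-\delta/2$ a.e.\ on $O$. Let $\phi_1(z):=\int w^n(z+\xi)\eta(\xi)d\xi$, where $\eta$ is a smooth probability density supported in $(0,\eps')\times(-\eps',\eps')$. Then $\dt\phi_1$ is the average of $\dt w^n$, and $\dxx\phi_1$ is at most the average of the pointwise derivative $\dxx w^n$. For small $\eps'$, Remark \ref{rem:F} and Jensen's inequality give $F[\phi_1]\ge-\delta$ on $D$, and $|\phi_1-w^n|\le\delta/2$ there. This proves \eqref{eq:phi1}.

\noindent{\bf c.} We now make the inequalities strict and glue to a barrier. Let $\phi_2:=(1-\eps)\phi_1+\eps p_{\iota/8}$ and $\kappa:=\eps\iota/16$. By \eqref{eq:p}, \eqref{eq:phi1} and the concavity of $F$, we have $F[\phi_2]>0$ and $\phi_2(T,\cdot)>\hat g$. At $|x|=R$,
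\[
\phi_2-p_\kappa\ge\kappa R^2-C_1(2+R)-(1+T)h(R).
\]
Take $R>|x_0|$ so large that the right-hand side exceeds $1$. Let $\vartheta$ be smooth and convex with $\vartheta(y)=y^+$ for $|y|\ge1$, and consider the smoothed minimum
\[
\phi:=\phi_2-\vartheta(\phi_2-p_\kappa).
\]
It equals $p_\kappa$ near $|x|=R$, and we extend it by $p_\kappa$ outside $D$. On $D$, with $\vartheta'\in[0,1]$ evaluated at $\phi_2-p_\kappa$,
\[
\dt\phi=(1-\vartheta')\dt\phi_2+\vartheta'\dt p_\kappa,\qquad
\dxx\phi\le(1-\vartheta')\dxx\phi_2+\vartheta'\dxx p_\kappa ,
\]
so that $F[\phi]>0$. At each point, either $\phi=\phi_2$ or $\phi\ge p_\kappa-1$, so that $\phi(T,\cdot)>\hat g$. Hence $\phi\in\Sc$. Finally,
\[
\phi(z_0)\le\phi_2(z_0)\le(1-\eps)(w(z_0)+2\eps)+\eps p_{\iota/8}(z_0),
\]
and the right-hand side tends to $w(z_0)$ as $\eps\to0$.
\end{proof}

\subsubsection{Verification}

The natural hedge for $\phi\in\Sc$ is $Y=\dx\phi(\cdot,X)$. Its control need not be regular, since $\sigma$ is only Lipschitz. We use instead a smooth feedback with a slightly larger gamma, and let $b$ pull the position back towards the delta.

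\begin{proposition}\label{prop:verif}
Every $\phi\in\Sc$ satisfies $\phi\ge\vu$ on $[0,T)\times\R$.
\end{proposition}

\begin{proof}
Fix the initial point $(t,x)$, and write $(r,\xi)$ for a generic point of $[0,T]\times\R$.

\noindent{\bf a.} We first choose $a$. For small $\delta>0$, the function $M:=\dxx\phi+\delta$ satisfies
\[
M\le\bar\gamma-\delta,\qquad -\dt\phi-H(\cdot,M)\ge\delta(1+|\xi|),\qquad \phi(T,\xi)\ge g(\xi)+\delta(1+\xi^2).
\]
This follows from \eqref{eq:p} outside a compact set, and from strictness on that set. Moreover, $M\in C^\infty_b$ and $\int|\dt M(r,\xi)|d\xi$ is bounded in $r$. Let $\sigma_n,f_n\in C_b^\infty$ converge uniformly to $\sigma,f$, and set, for large $n$,
\[
\tilde a:=\frac{\sigma_nM}{1-f_nM}\in C^\infty_b,\qquad
\tilde\gamma:=\frac{\tilde a}{\sigma+f\tilde a}=\frac{\sigma_nM}{\sigma+(f\sigma_n-\sigma f_n)M}.
\]
Then $\tilde\gamma$ is Lipschitz, $|\tilde\gamma-M|\le\eps_n$ and $|\dt(\tilde\gamma-M)|\le\eps_n|\dt M|$, with $\eps_n\to0$. The $C^{1,2}$ function
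\[
\psi(r,\xi):=\phi(r,\xi)+\int_x^\xi(\xi-\xi')(\tilde\gamma-M)(r,\xi')\,d\xi'
\]
thus satisfies $|\psi-\phi|\le\eps_n|\xi-x|^2$ and $|\dt(\psi-\phi)|\le C\eps_n|\xi-x|$, and $\partial^2_{tx}\psi$ is bounded and continuous. We fix $n$ so large that
\begin{equation}\label{eq:psi}
\dxx\psi+\delta=\tilde\gamma\le\bar\gamma,\qquad -\dt\psi-H(\cdot,\tilde\gamma)\ge\delta/2,\qquad \psi(T,\cdot)\ge g.
\end{equation}

\noindent{\bf b.} Let $\pi$ be the projection on $[-1,1]$ and let $\Lambda>0$. Start from $y:=\dx\psi(t,x)$ and $v:=\psi(t,x)=\phi(t,x)$, and use the feedbacks
\[
a:=\tilde a(\cdot,X),\qquad b:=-\Lambda\,\pi(\Lambda P),\qquad\mbox{where }P:=Y-\dx\psi(\cdot,X).
\]
The equation for $(X,Y)$ has bounded Lipschitz coefficients, and $\gamma=\tilde\gamma(\cdot,X)$, so this defines a regular control. By It\^o's formula for mollifications of $\dx\psi$, the process $\dx\psi(\cdot,X)-\int\dxx\psi(\cdot,X)dX$ is Lipschitz in time, with constant $\sup|\partial^2_{tx}\psi|+\frac12\bar s^2\,{\rm Lip}(\tilde\gamma)$. Together with \eqref{eq:m}, this gives
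\[
dP=\delta\,dX+\ell\,dr,\qquad |\ell-(1-f\gamma)b|\le C_0,
\]
where $C_0$ does not depend on $\Lambda$. Take $\Lambda\ge C_0/(\iota\inf f)$. Then $P\ell\le0$ when $|P|\ge1/\Lambda$, and $P\ell\le C_0/\Lambda$ otherwise. By \eqref{eq:H}, $\frac12\gamma\Sigma^2-\frac12a^2f=H(X,\gamma)$. Hence It\^o's formula and \eqref{eq:psi} yield
\[
d\Big(V-\psi(\cdot,X)-\frac{P^2}{2\delta}\Big)
=\Big(-\dt\psi(\cdot,X)-H(X,\gamma)-\frac{P\ell}{\delta}\Big)dr
\ge\Big(\frac\delta2-\frac{C_0}{\delta\Lambda}\Big)dr .
\]
The process on the left starts from $0$ and, for large $\Lambda$, does not decrease. Therefore $V_T\ge\psi(T,X_T)\ge g(X_T)$.
\end{proof}

\subsubsection{Comparison}

\begin{theorem}\label{thm:comp}
If $U$ is a subsolution and $w$ a supersolution of \eqref{eq:pde}, then $U\le w$.
\end{theorem}

\begin{proof}
Let $\phi\in\Sc$. As $\phi$ grows quadratically, $U-\phi$ attains its maximum. As $F[\phi]>0$, this can only happen at $t=T$, where $U\le\hat g<\phi$. Thus $U\le\phi$, and Proposition \ref{prop:smooth} concludes.
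\end{proof}

\subsection{Supersolution property by a change of measure}\label{sec:super}

Let $\rho\in C^2_b$ satisfy $\bar\gamma\le\rho\le1/f$, and set
\[
G_\rho(x,s):=G(x,s)-\tfrac12\big(1/f(x)-\rho(x)\big)\big((s-\bar s)^+\big)^2 .
\]
The choice $\rho=1/f$ gives $G_\rho=G$. The other choices serve only to recover the gamma constraint.

\begin{proposition}\label{prop:key}
Let $\chi$ be bounded and Lipschitz, and let $0<\tau\le T-t$. Suppose that an admissible control, started from $(t,x,y,v)$, achieves $V_{t+\tau}\ge\chi(X_{t+\tau})$. Then, for all $s\ge0$,
\[
v\ge\E\Big[\chi(x+sW_\tau)-\int_0^\tau G_\rho(x+sW_r,s)\,dr\Big].
\]
\end{proposition}

\begin{proof}
{\bf a.} We first construct the measure. Given $\lambda\ge1$, define $(\Delta,B,\theta)$ on $[t,T]$ by
\[
\Delta=X-x-sB,\qquad B=W-W_t+\int_t^\cdot\theta\,dr,\qquad\theta=(\nu+\lambda\Delta)/\Sigma .
\]
Path by path, this is a linear integral equation for $\Delta$ with bounded coefficients. By Gronwall's lemma, $\sup|\theta|\le C_\lambda(1+\sup|X-x-s(W-W_t)|)$. As $X$ has bounded coefficients, $\E[\exp(c\sup\theta^2)]<\infty$ for some $c>0$. Novikov's condition therefore holds on each interval of a fine partition of $[t,T]$. This suffices for Girsanov's theorem \cite[Corollary 3.5.14]{KS}, and $B$ is a Brownian motion under some $\Q\sim\P$. We have
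\[
dX=\Sigma\,dB-\lambda\Delta\,dr,\qquad d\Delta=(\Sigma-s)\,dB-\lambda\Delta\,dr .
\]
From now on, constants do not depend on $\lambda$. Since $\Delta_r=\int_t^re^{-\lambda(r-r')}(\Sigma_{r'}-s)\,dB_{r'}$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{eq:moments}
\E^\Q|\Delta_r|^p\le C_p\lambda^{-p/2},\qquad p\ge1 .
\end{equation}
In particular, $X,Y,V$ have moments of all orders under $\Q$, and the stochastic integrals below are martingales.

\noindent{\bf b.} Consider
\[
L:=V-Y\Delta+\tfrac12\rho(X)\Delta^2 .
\]
Here $V-Y\Delta$ is the value of the portfolio at the price $Z:=x+sB$, and the last term accounts for what the gamma can earn while the price moves from $X$ to $Z$. Let $e:=|\Delta|+\Delta^2+\lambda|\Delta|^3$, so that $\E^\Q[e_r]\le C\lambda^{-1/2}$. By \eqref{eq:dyn}, \eqref{eq:m} and It\^o's formula, the drifts under $\Q$ are
\begin{align}
V&:\quad-\lambda Y\Delta+\tfrac12a^2f,\nonumber\\
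Y\Delta&:\quad-\lambda Y\Delta-\lambda\gamma\Delta^2+a(\Sigma-s)+m\Delta,\label{eq:YD}\\
\tfrac12\rho(X)\Delta^2&:\quad-\lambda\rho\Delta^2+\tfrac12\rho(\Sigma-s)^2+O(e).\nonumber
\end{align}
The terms $\lambda Y\Delta$ cancel in the drift of $L$, and $\lambda(\gamma-\rho)\Delta^2\le0$. Since $af=\Sigma-\sigma$ and $\Sigma\le\bar s$, the remaining main terms satisfy
\[
\tfrac12a^2f-a(\Sigma-s)+\tfrac12\rho(\Sigma-s)^2
=\frac{(s-\sigma)^2}{2f}-\frac12\Big(\frac1f-\rho\Big)(\Sigma-s)^2\le G_\rho(X,s).
\]
As $G_\rho(\cdot,s)$ is Lipschitz and $L_t=v$, we obtain
\begin{equation}\label{eq:EL}
\E^\Q[L_{t+\tau}]\le v+\E^\Q\int_t^{t+\tau}G_\rho(Z_r,s)\,dr+C\lambda^{-1/2}.
\end{equation}

\noindent{\bf c.} By \eqref{eq:moments} and \eqref{eq:YD}, the function $j(r):=\E^\Q[Y_r\Delta_r]$ satisfies $|j'+\lambda j|\le C$ and $j(t)=0$. Hence $|j|\le C/\lambda$. Since $\rho\ge0$,
\[
\E^\Q[L_{t+\tau}]\ge\E^\Q[\chi(X_{t+\tau})]-C/\lambda\ge\E^\Q[\chi(Z_{t+\tau})]-C\lambda^{-1/2}.
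\]
The law of $Z$ under $\Q$ does not depend on $\lambda$. It remains to combine this inequality with \eqref{eq:EL} and to let $\lambda\to\infty$.
\end{proof}

We need only the easy half of the dynamic programming principle, at a deterministic time.

\begin{lemma}\label{lem:cond}
If an admissible control on $[t,T]$ achieves $V_T\ge g(X_T)$, then $V_r\ge\vl(r,X_r)$ for each $r\in[t,T)$.
\end{lemma}

\begin{proof}
Take a version of $(a,b)$ that is predictable for the raw filtration. We use the usual conditioning property of controlled equations whose coefficients are Lipschitz with linear growth, uniformly in the control \cite{CTT}. It says that, for a.e.\ $\omega$, the law of the solution given $\Fc_r$ is that of the solution restarted at $r$ from its current value, with the control obtained by freezing the Brownian path on $[0,r]$ at $\omega$. This applies to $(X,Y,V-XY,\int a\,dr)$. Both \eqref{eq:constraint} and $V_T\ge g(X_T)$ are almost sure properties of the path of this process. Hence, for a.e.\ $\omega$, the frozen control is admissible and super-hedges from $(r,X_r(\omega),Y_r(\omega),V_r(\omega))$.
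\end{proof}

Let $u$ be the lower-semicontinuous envelope of $\vl$ on $[0,T)\times\R$, extended by $u(T,\cdot):=\hat g$. Set $A':=\sup G(\cdot,0)$.

\begin{theorem}\label{thm:super}
The function $u$ is a supersolution of \eqref{eq:pde}, and
\begin{equation}\label{eq:bounds}
\hat g(x)-A'(T-t)\le u(t,x)\le\hat g(x)+A(T-t).
\end{equation}
\end{theorem}

\begin{proof}
Propositions \ref{prop:smooth} and \ref{prop:verif}, with $w=\bar w$, give the upper bound. Next, $g$ is the supremum of its bounded Lipschitz minorants. Proposition \ref{prop:key}, applied to them with $s=0$ and $\tau=T-t$, gives $\vl\ge g-A'(T-t)$. As $g$ is lower-semicontinuous,
\begin{equation}\label{eq:low}
u\ge g-A'(T-t).
\end{equation}

\noindent{\bf a.} We first consider $t<T$. Let a smooth $\vp$ touch $u$ from below at $(t_0,x_0)\in[0,T)\times\R$. Since $u$ is bounded from below, we may assume that $\vp\in C^\infty_b$ and $\vp\le u$ everywhere. For $t+\tau<T$, Lemma \ref{lem:cond} and Proposition \ref{prop:key} imply
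\[
\vl(t,x)\ge\E\Big[\vp(t+\tau,x+sW_\tau)-\int_0^\tau G_\rho(x+sW_r,s)\,dr\Big].
\]
The right-hand side is continuous in $(t,x)$, so $\vl$ can be replaced by $u$. Evaluate at $(t_0,x_0)$, where $u=\vp$, divide by $\tau$ and let $\tau\to0$. This gives
\[
\dt\vp(t_0,x_0)+\tfrac12s^2\dxx\vp(t_0,x_0)\le G_\rho(x_0,s)\quad\mbox{for all }s\ge0 .
\]
The values $s\le\bar s$ yield $-\dt\vp-H(\cdot,\dxx\vp)\ge0$ at $(t_0,x_0)$. Dividing by $s^2$ and letting $s\to\infty$ yields $\dxx\vp(t_0,x_0)\le\rho(x_0)$. For $0<\eps<\iota$, we can arrange that $\rho(x_0)=\bar\gamma(x_0)+\eps$, by interpolating between this constant and $1/f$ with a cutoff function supported near $x_0$. Hence $F[\vp](t_0,x_0)\ge0$.

\noindent{\bf b.} We turn to the terminal condition. Fix $t_0<T$, and suppose that $u(t_0,\cdot)-\chi$ has a strict local minimum at $x_0$, with $\chi$ smooth. For large $n$, the function $u(t,x)-\chi(x)+n(t-t_0)^2$ has a local minimum point $(t_n,x_n)$, with $(t_n,x_n)\to(t_0,x_0)$. By step a, $\chi''(x_n)\le\bar\gamma(x_n)$, and so $\chi''(x_0)\le\bar\gamma(x_0)$. Thus $u(t_0,\cdot)+A'(T-t_0)$ is a viscosity supersolution of $\bar\gamma-\dxx\vp\ge0$. It lies above $g$ by \eqref{eq:low}, hence above $\hat g$. This proves \eqref{eq:bounds}, which shows that $u$ has linear growth and is continuous at each point of $\{T\}\times\R$.
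\end{proof}

\subsection{End of the proof and nearly optimal strategies}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:super}, Proposition \ref{prop:smooth} applies to $w=u$. Together with Proposition \ref{prop:verif}, it gives
\[
u\le\vl\le\vg\le\vu\le\inf_{\phi\in\Sc}\phi\le u\quad\mbox{on }[0,T)\times\R .
\]
These functions are therefore equal. They are continuous, since $u$ is lower-semicontinuous and the infimum is upper-semicontinuous. By \eqref{eq:bounds}, $u$ is a continuous extension of $\vg$ with linear growth and terminal value $\hat g$. By Proposition \ref{prop:smooth} again, $u$ is the smallest supersolution.

Suppose that $u$ is not a subsolution. Then there are $z_0\in[0,T)\times\R$, a compact neighborhood $K$ of $z_0$ in $[0,T)\times\R$, and a smooth $\vp$ such that $\vp(z_0)=u(z_0)$, $\vp>u$ on $K\setminus\{z_0\}$, and $F[\vp]>0$ on $K$. For small $\eps>0$, we have $\vp-\eps>u$ near the relative boundary of $K$. The function equal to $\min\{u,\vp-\eps\}$ on $K$ and to $u$ elsewhere is then a supersolution, and it is smaller than $u$ at $z_0$. This contradiction shows that $u$ solves \eqref{eq:pde}. Uniqueness follows from Theorem \ref{thm:comp}.
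\end{proof}

\begin{remark}[Nearly optimal strategies]
If $v>\vg(t,x)$, then $\phi(t,x)<v$ for some $\phi\in\Sc$. The proof of Proposition \ref{prop:verif} gives explicit regular feedbacks that super-hedge from the wealth $v$.
\end{remark}

\section{Appendix}

We justify the amendment made in Remark \ref{rem:class}. This section is not used in the proof of Theorem \ref{thm:main}.

The literal condition of \cite{BLZ} implies $\E|a_{r+\delta}-a_r|\le k\delta$. Then $a$ has finite variation, so $\alpha=0$ and $a$ is $k$-Lipschitz in time. Such controls are too few.

\begin{lemma}
Let $\sigma=f=1$, $\mu=0$, $\bar\gamma=\frac12$ and $g=\frac14\cos$. Suppose that an admissible control super-hedges from $(t,0,y,v)$, and that $a$ is Lipschitz in time with a deterministic constant. Then $v\ge\frac14$. On the other hand, the solution $u$ of \eqref{eq:pde} satisfies $u(t,0)<\frac14$ for $t<T$ close to $T$.
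\end{lemma}

\begin{proof}
{\bf a.} The process $\gamma=a/(1+a)$ is Lipschitz in time as well. We claim that $\gamma\ge0$. Otherwise, there are $c>0$ and $t\le r<r+\tau<T$ such that $\gamma\le-c$ on $[r,r+\tau]$, on an event of $\Fc_r$ with positive probability. Let $\Q\sim\P$ give $X$ the constant drift $\lambda>0$ on this interval. On that event, \eqref{eq:dyn} and \eqref{eq:m} imply
\[
\E^\Q[V_{r+\tau}|\Fc_r]\le V_r+\lambda\tau Y_r-\tfrac12c\lambda^2\tau^2+C(1+\lambda).
\]
The right-hand side tends to $-\infty$ as $\lambda\to\infty$. But $V_{r+\tau}$ is bounded from below, by Lemma \ref{lem:cond} and \eqref{eq:low}, which proves the claim.

\noindent{\bf b.} Repeat the proof of Proposition \ref{prop:key} with $s=0$, $\chi=g$, $\tau=T-t$, and the process $\gamma\ge0$ in place of $\rho(X)$. Up to $O(e)$, the drift of $L$ is $\frac12a^2-a\Sigma+\frac12\gamma\Sigma^2=-a/2\le0$. Hence $v\ge g(0)=\frac14$.

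\noindent{\bf c.} Here $\hat g=g$, and $H(x,M)\le M/2+1/16$ for $|M|\le\frac14$. Thus
\[
w(t,x):=\tfrac14e^{-(T-t)/2}\cos x+\tfrac1{16}(T-t)
\]
is a supersolution of \eqref{eq:pde}, and $u(t,0)\le w(t,0)<\frac14$ when $T-t>0$ is small.
\end{proof}

\end{document}
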